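\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\tow}{\mathrm{tow}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\ari}{\mathrm{ar}}
\newcommand{\EFA}{\mathsf{EFA}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vg}{\mathsf{g}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\two}{\mathtt{two}}
\newcommand{\one}{\mathtt{one}}
\newcommand{\suc}{\mathtt{succ}}
\newcommand{\Loop}{\mathtt{loop}}
\newcommand{\Start}{\mathtt{start}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Let}[2]{\mathtt{let}\ #1=#2\ \mathtt{in}\ }
\newcommand{\rep}[2]{\{#1/\!\!/#2\}}
\newcommand{\Fun}{\mathrm{Fun}}

\begin{document}

\title{The Church--Rosser Theorem Is Not Elementary}
\author{Claude}
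\date{Autonomous unpublished manuscript}

\begin{abstract}
Two convertible $\lambda$-terms have a common reduct, and the known bounds on this reduct are towers of exponentials. We first prove that the tower is unavoidable. There is a simply typed term of size $O(k)$ with two reductions of length $O(k)$ whose end points have exactly one common reduct, and this reduct is larger than a tower of $k$ twos. The height is optimal up to a constant factor, in both the $\lambda$- and the $\lambda\mu$-calculus. Over elementary function arithmetic, the Church--Rosser theorem is equivalent to the totality of superexponentiation, so it is not provable there.

We then use non-idempotent intersection and union types to show that the explosion disappears when the conversion ends in a normal form or a head normal form. In that case the cost is a single exponential.
\end{abstract}

\maketitle

\section{Introduction}

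The $\lambda$-calculus is both an equational theory and a model of computation. In the first role the $\beta$-rule is used in both directions, and in the second it is only used forwards. The theorem of Church and Rosser~\cite{CR36} connects the two: any equality can be established by reducing both sides to the same term. It eliminates detours from equational proofs, as Gentzen's theorem eliminates cuts. The same result underlies Parigot's $\lambda\mu$-calculus~\cite{Par92}, which extends the $\lambda$-calculus to classical natural deduction. This paper determines what the elimination costs.

\medskip
{\bf From the cost of reduction \dots}
Much is known about the length of reductions. Normalization of simply typed terms is not elementary~\cite{Sta79,Sch82}, that is, not bounded by any tower of exponentials of fixed height, and its worst case is known precisely~\cite{Bec01}. Standardization has an elementary cost~\cite{Xi99}. For individual terms, non-idempotent intersection types~\cite{Gar94,dC18,BKV17} bound the length of evaluation by the size of a type derivation. Kesner and Vial~\cite{KV20} extended this method to $\lambda\mu$, as part of a programme to understand resource consumption in classical calculi.

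\medskip
{\bf \dots to the cost of conversion:}
Suppose that $t$ and $u$ are related by $n$ forward or backward steps. How far must they be reduced before they meet? The lower bounds on normalization do not answer this question, because two reducts of a term may meet long before its normal form. A lower bound needs a \emph{short} conversion together with an obstruction to \emph{every} early meeting.

\medskip
{\bf Related works:}
Ketema and Simonsen~\cite{KS13} studied the question systematically. For two reductions with a common source, they obtained an exponential bound in orthogonal first-order systems, which include combinatory logic. For the $\lambda$-calculus they obtained a bound in the fourth level of the Grzegorczyk hierarchy, the level of towers of variable height. Fujita~\cite{Fuj18} gave bounds at that level for arbitrary $\beta$-conversions. These results leave open whether an elementary bound exists. To the best of our knowledge, no non-elementary lower bound was known.

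The closest lower bound is that of Asperti and Mairson~\cite{AM01}. They show that a small number of \emph{parallel} $\beta$-steps, each contracting a whole family of redexes, can perform a non-elementary amount of work. We borrow their use of $\eta$-expansion, but our steps each contract one redex. Moving a coercion from one side of an application to the other is familiar from dinaturality~\cite{GSS92}. Our truncated expansions are syntactic forms of the finite projections of Scott's models~\cite{Wad76}. We also use towers of Church numerals~\cite{Sta79,Sch82} and continuation-passing style~\cite{Plo75}.

\medskip
{\bf Contributions:}
The main contribution is that the worst-case cost of the Church--Rosser theorem is a tower of height $\Theta(n)$ (Theorems~\ref{t:main} and~\ref{t:tight}). This holds for the size of the common reduct and for the number of steps needed to reach it. The lower bound already holds for two reductions from one simply typed term. It follows that the Church--Rosser theorem has exactly the logical strength of superexponentiation (Theorem~\ref{t:efa}).

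The proof has two ingredients. First, we put a marked $\eta$-expansion between a function and its argument. Either side can absorb it in a few steps, and a parity invariant then keeps the two results apart until the normal form (Section~\ref{s:unary}). Second, we exhibit one fixed program that produces a tower of height $k$ using intersection types of rank $O(k)$ (Section~\ref{s:types}). This makes the height of the lower bound linear.

The second contribution concerns conversions that end in a (head) normal form. We prove a weighted subject expansion lemma for the system of Kesner and Vial, who mention that such a lemma is possible but do not state one. It gives a single exponential bound on evaluation (Theorem~\ref{t:nf}).

\section{The $\lambda$- and $\lambda\mu$-Calculi}

This section recalls the calculi (Section~\ref{s:syntax}) and derives the upper bound (Section~\ref{s:upper}). We first fix some rewriting terminology. We write $\to^{\le n}$ for a reduction of at most $n$ steps and $\to^*$ for a reduction of any length. A {\bf conversion} $o\leftrightarrow^{\le n}o'$ consists of at most $n$ steps, each taken forwards or backwards. A {\bf peak} is a pair of reductions with the same source. We put
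\[
2_0(m):=m,\qquad 2_{k+1}(m):=2^{2_k(m)},\qquad \tow(k):=2_k(1).
\]

\subsection{Syntax and Operational Semantics}\label{s:syntax}

The {\bf objects} $o$ of the $\lambda\mu$-calculus are the terms and commands
\[
t,u::=x\mid\lambda x.t\mid t\,u\mid\mu\alpha.c
\qquad\qquad c::=[\alpha]t,
\]
taken up to renaming of bound variables and names. The {\bf size} $|o|$ is the number of nodes of the syntax tree. Reduction is the closure under all contexts of
\[
(\lambda x.t)u\to t\{x/u\}
\qquad\qquad
(\mu\alpha.c)u\to\mu\alpha.c\rep{\alpha}{u}.
\]
Here $\{x/u\}$ is substitution, and the replacement $\rep{\alpha}{u}$ recursively turns each command $[\alpha]t$ into $[\alpha](t\,u)$. The $\lambda$-terms are the terms without $\mu$. Their reductions are the same in both calculi.

A {\bf head normal form} is obtained from a term $x\,t_1\ldots t_n$ by prefixing any number of $\lambda y$, $\mu\alpha$ and $[\alpha]$. Every other object has a redex in place of $x$, and the {\bf head strategy} contracts that redex.

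\subsection{An Upper Bound}\label{s:upper}

Bounds of the following kind are known for the $\lambda$-calculus~\cite{KS13,Fuj18}. We include the argument to make the height explicit.

Parallel reduction $\Rrightarrow$ is the least reflexive relation that is compatible with the constructors and such that $t\Rrightarrow t'$, $u\Rrightarrow u'$ and $c\Rrightarrow c'$ imply
\[
(\lambda x.t)u\Rrightarrow t'\{x/u'\}
\qquad\text{and}\qquad
(\mu\alpha.c)u\Rrightarrow\mu\alpha.c'\rep{\alpha}{u'}.
\]
It has the diamond property by the standard argument~\cite{Tak95}. Indeed, it is stable under substitution and replacement, so $o\Rrightarrow o'$ implies that $o'$ reduces in one parallel step to the complete development of $o$.

\begin{lem}\label{l:par}
If $o\Rrightarrow o'$, then $|o'|\le2^{|o|}$ and $o\to^{\le|o|}o'$.
\end{lem}

\begin{proof}
By induction on $o\Rrightarrow o'$. For the size, use $|t'\{x/u'\}|\le|t'|\,|u'|$ and $|c'\rep{\alpha}{u'}|\le|c'|(|u'|+2)$. For the length, reduce the components of a redex before contracting it.
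\end{proof}

\begin{prop}\label{p:upper}
If $o_1\leftrightarrow^{\le n}o_2$ and $|o_1|,|o_2|\le m$, then $o_1$ and $o_2$ have a common reduct of size at most $2_n(m)$, which each reaches in at most $2_n(m)$ steps.
\end{prop}

\begin{proof}
By induction on $n$, there is $v$ with $o_1\Rrightarrow^n v$ and $o_2\Rrightarrow^n v$. Indeed, extending the conversion by a step $o_3\to o_2$ gives $o_3\Rrightarrow^{n+1}v$. Extending it by a step $o_2\to o_3$ gives $v\Rrightarrow v'$ and $o_3\Rrightarrow^n v'$, by $n$ uses of the diamond property. We conclude by Lemma~\ref{l:par} and the inequality $\sum_{i<n}2_i(m)\le2_n(m)$.
\end{proof}

\section{Unary Terms}\label{s:unary}

This section introduces a fragment of the $\lambda$-calculus with a parity invariant (Section~\ref{s:parity}). It then constructs short peaks whose end points have opposite parities (Section~\ref{s:wrappers}).

\subsection{Syntax and Parity}\label{s:parity}

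Fix three variables $\vg,\va,\ve$, which are never bound or substituted. We ignore them when speaking of free variables or closed terms in this fragment, and other letters denote other variables. The {\bf unary terms} are
\[
\begin{array}{lrcl}
({\bf values}) & V&::=&x\mid\lambda x.P\\
({\bf programs}) & P&::=&\ve\mid V\,V'\mid\va\,P\mid\vg\,P\,P'.
\end{array}
\]
A program $V\,V'$ is a {\bf call}. A {\bf tree} is a program without calls. The $\beta$-redexes of a unary term are calls $(\lambda x.P)V$, and its $\eta$-redexes are values $\lambda x.V\,x$. Hence values and programs are closed under $\beta\eta$-reduction, and trees are $\beta\eta$-normal.

We single out three classes of unary terms:
\[
\begin{array}{lrcl}
({\bf even\ values}) & U&::=&x\mid\lambda x.E\\
({\bf even\ programs}) & E&::=&\ve\mid U\,U'\mid\va\,O\mid\vg\,E\,E'\\
({\bf odd\ programs}) & O&::=&\ve\mid\va\,E\mid\vg\,O\,O'.
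\end{array}
\]
Every unary term in which $\va$ does not occur is even.

\begin{lem}[{\bf Parity}]\label{l:parity}
Every common $\beta\eta$-reduct of an even program and an odd program is a tree.
\end{lem}

\begin{proof}
By simultaneous induction, the three classes are closed under substitution of even values for variables. In a term of any class, a $\beta$-redex has the form $(\lambda x.E)U$ and is generated from the nonterminal $E$. Its contractum $E\{x/U\}$ is even. An $\eta$-redex is an even value $\lambda x.U\,x$, and its contractum $U$ is an even value. So the three classes are closed under reduction.

It remains to show that a program which is both even and odd is a tree. This follows by induction. A call is not odd. If $\va\,P$ or $\vg\,P\,P'$ is both even and odd, then so are $P$ and $P'$.
\end{proof}

\subsection{Wrappers}\label{s:wrappers}

The {\bf wrapper} of depth $i$ around a value $V$ is the value
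\[
W_0(V):=\lambda z.\ve,\qquad
W_{i+1}(V):=\lambda z.\va\,(V\;W_i(z))\qquad(z\text{ fresh}).
\]
Wrapping commutes with substitution, and $|W_i(x)|=5i+2$. We use the simple types
\[
T_0:=\iota\to\iota,\qquad T_{i+1}:=T_i\to\iota,
\]
with $\ve:\iota$, $\va:\iota\to\iota$ and $\vg:\iota\to\iota\to\iota$. If $V$ has type $T_i$, then so does $W_i(V)$.

We now describe how a $\beta$-normal unary term absorbs wrappers. In such a term, every call has the form $x\,V$. Let $\ell$ assign a natural number, its {\bf level}, to each free variable. For normal values and normal programs we define
\[
\begin{array}{rcl}
X^\ell_0(V)&:=&\lambda z.\ve\\
X^\ell_{i+1}(\lambda x.P)&:=&\lambda x.\va\,X^{\ell[x\mapsto i]}(P)\\
X^\ell_{i+1}(x)&:=&\lambda z.\va\,X^{\ell[z\mapsto i]}(x\,z)\qquad(z\text{ fresh})\\[2mm]
X^\ell(x\,V)&:=&
\begin{cases}
\ve&\text{if }\ell(x)=0\\
\va\,(x\;X^\ell_j(V))&\text{if }\ell(x)=j+1
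\end{cases}
\end{array}
\]
and we let $X^\ell$ commute with $\ve$, $\va$ and $\vg$. The value $X_i^\ell(x)$ is well defined by induction on $i+\ell(x)$: the case $(i+1,j+1)$ refers only to the case $(j,i)$. The remaining cases are then structural.

A normal unary term is {\bf long} if it is not a variable and all its calls have the form $x\,(\lambda z.P)$. Let $\theta_\ell$ be the substitution that maps each $x$ in the domain of $\ell$ to $W_{\ell(x)}(x)$.

\begin{lem}[{\bf Absorption}]\label{l:absorb}
Let $V$ be a normal value and $P$ a normal program.
\begin{enumerate}
\item $W_i(V\theta_\ell)$ reduces to $X_i^\ell(V)$ in at most $|X_i^\ell(V)|$ steps, and $P\theta_\ell$ reduces to $X^\ell(P)$ in at most $|X^\ell(P)|$ steps.
\item $X_i^\ell$ preserves even values. $X^\ell$ maps even programs to odd ones, and odd programs to even ones.
\item $X_i^\ell(V)$ and $X^\ell(P)$ are long, and no free variable gains occurrences. If each free variable $x$ has type $T_{\ell(x)}$, then they have types $T_i$ and $\iota$ respectively.
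\item If $i$ and all levels are at most $r$, then the size is multiplied by at most $7(r+1)$. For long terms it is multiplied by at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Each item is proved by induction following the definition.

(1) For $i=0$ the two values coincide. For an abstraction, we have up to renaming
\[
W_{i+1}((\lambda x.P)\theta_\ell)
=\lambda z.\va\,\bigl((\lambda x.P\theta_\ell)\,W_i(z)\bigr)
\to\lambda x.\va\,\bigl(P\theta_{\ell[x\mapsto i]}\bigr).
\]
For a variable, no step is needed:
\[
W_{i+1}(x\theta_\ell)=\lambda z.\va\,\bigl((x\,z)\theta_{\ell[z\mapsto i]}\bigr).
\]
For a call, $(x\,V)\theta_\ell=W_{\ell(x)}(x)\,(V\theta_\ell)$. This reduces in one step to $\ve$ if $\ell(x)=0$, and to $\va\,(x\;W_j(V\theta_\ell))$ if $\ell(x)=j+1$. In each case we continue with the induction hypothesis, and each step is paid for by a new node of the result. The cases of $\ve$, $\va$ and $\vg$ are immediate.

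(2) If $U$ is even, then $X^\ell(x\,U)$ is $\ve$ or $\va$ applied to an even call, so it is odd. The values produced from even values are $\lambda z.\ve$ or have the form $\lambda x.\va\,O$, so they are even. The other cases follow the grammar.

(3) Every clause for values produces an abstraction, and every call produced has a variable as its head. No clause duplicates a subterm. A variable of level $j+1$ is applied to a value of type $T_j$, and $X^\ell_{i+1}$ binds a variable of level $i$.

(4) Let $\varphi(i,j)$ be the size of $X^\ell_i(x)$ when $\ell(x)=j$. Then
\[
\varphi(0,j)=2,\qquad\varphi(i+1,0)=4,\qquad\varphi(i+1,j+1)=7+\varphi(j,i).
\]
Levels never exceed $r$, so $\varphi(i,j)\le7r+4$. Every other clause produces at most three nodes for each node it consumes. On a long term, the clause for variables is never used.
\end{proof}

A wrapper placed between a function and its argument can be absorbed by either of them.

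\begin{prop}[{\bf Peak}]\label{p:peak}
Let $G$ be a closed normal even value, let $E$ be a normal even program with at most $x$ free, and let $r\ge0$. Put
\[
s:=\bigl(\lambda y.(\lambda x.E)\,W_r(y)\bigr)\,G,\qquad
t:=(\lambda x.E)\,X^{\emptyset}_r(G),\qquad
u:=X^{x\mapsto r}(E)\{x/G\}.
\]
Then $s$ reduces to $t$ in at most $1+|X_r^\emptyset(G)|$ steps, and to $u$ in at most $2+|X^{x\mapsto r}(E)|$ steps. Every common $\beta\eta$-reduct of $t$ and $u$ is a tree.
\end{prop}

\begin{proof}
Lemma~\ref{l:absorb}(1) gives the two reductions
\[
\begin{array}{l}
s\to(\lambda x.E)\,W_r(G)\to^*t,\\[1mm]
s\to(\lambda x.E\theta_{x\mapsto r})\,G\to^*(\lambda x.X^{x\mapsto r}(E))\,G\to u.
\end{array}
\]
By Lemma~\ref{l:absorb}(2), $t$ is even and $X^{x\mapsto r}(E)$ is odd. Since $G$ is even, $u$ is odd. We conclude by Lemma~\ref{l:parity}.
\end{proof}

We call this the {\bf peak of} $(E,G,r)$. For example, take $E=x\,(\lambda z.\ve)$, $G=\lambda y.\vg\,\ve\,\ve$ and $r=1$. Then
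\[
t\to\bigl(\lambda y.\va\,(\vg\,\ve\,\ve)\bigr)(\lambda z.\ve)
\qquad\text{and}\qquad
u=\va\,\bigl((\lambda y.\vg\,\ve\,\ve)(\lambda z.\ve)\bigr).
\]
The marker $\va$ is inside the remaining redex in the first term and outside it in the second. They meet only after that redex is contracted.

\section{An Intersection Type System for Unary Terms}\label{s:types}

It remains to choose $E$ and $G$ so that the normal form is large, although the wrapper cuts off their interaction at depth $r$. This section defines a type system that measures both quantities (Section~\ref{s:system}), proves its basic properties (Section~\ref{s:properties}), and applies it to a fixed program (Section~\ref{s:generator}).

\subsection{Types}\label{s:system}

A {\bf type} has the form $A\to j$, where $j$ is a natural number and $A$ is an {\bf intersection}, that is, a finite set of types. Intersection is idempotent here, as in~\cite{CD80}. The {\bf rank} is defined by
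\[
\rk(A\to j):=\rk(A)+1,\qquad\rk(A):=\max\{\rk(\sigma)\mid\sigma\in A\},\qquad\rk(\emptyset):=0.
\]
An assignment $\Gamma$ maps variables to intersections. Values receive types and programs receive numbers. We write $\Gamma\vdash V:A$ when $\Gamma\vdash V:\sigma$ for all $\sigma\in A$. In particular, $\Gamma\vdash V:\emptyset$ always holds. The rules are
\[
\frac{\sigma\in\Gamma(x)}{\Gamma\vdash x:\sigma}
\qquad
\frac{\Gamma,x:A\vdash P:j}{\Gamma\vdash\lambda x.P:A\to j}
\qquad
\frac{\Gamma\vdash V:A\to j\quad\Gamma\vdash V':A}{\Gamma\vdash V\,V':j}
\]
\[
\frac{}{\Gamma\vdash P:0}
\qquad
\frac{\Gamma\vdash P:j}{\Gamma\vdash\va\,P:j}
\qquad
\frac{\Gamma\vdash P_i:j\quad i\in\{1,2\}\quad j'\in\{j,j+1\}}{\Gamma\vdash\vg\,P_1\,P_2:j'}.
\]

\subsection{Typing Properties}\label{s:properties}

\begin{lem}\label{l:typing}\leavevmode
\begin{enumerate}
\item {\bf (Substitution)} If $\Gamma\vdash V:A$, then every typing of a unary term $M$ under $\Gamma,x:A$ is a typing of $M\{x/V\}$ under $\Gamma$.
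\item {\bf (Subject Reduction)} Typings are preserved by $\beta$-reduction.
\item {\bf (Wrapping)} If $\Gamma\vdash V:A$ and $\rk(A)\le i$, then $\Gamma\vdash W_i(V):A$.
\item If $P$ is a tree and $\Gamma\vdash P:j$, then $\vg$ occurs at least $j$ times in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on the derivation. Each axiom for $x$ is replaced by the corresponding derivation for $V$, with its assignment enlarged as necessary.

(2) If a redex is typed by the rule for $0$, then so is its contractum. Otherwise it is typed by an abstraction rule followed by a call rule, and (1) applies. The contextual cases follow by induction on the derivation.

(3) By induction on $i$. For $i=0$ the set $A$ is empty. For $i+1$, let $(B\to j)\in A$. Then $\rk(B)\le i$, so $\Gamma,z:B\vdash W_i(z):B$. Hence $\Gamma,z:B\vdash\va\,(V\,W_i(z)):j$, and we abstract $z$.

(4) By induction on the derivation.
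\end{proof}

\begin{lem}\label{l:large}
Let $(E,G,r)$ be as in Proposition~\ref{p:peak}. Suppose that $\vdash G:A$, that $x:A\vdash E:N$, and that $\rk(A)\le r$. Then every common $\beta$-reduct of the end points of the peak has size at least $N$.
\end{lem}

\begin{proof}
Wrapping gives $y:A\vdash W_r(y):A$, hence $\vdash s:N$. A common reduct is a tree by Proposition~\ref{p:peak}, and it receives $N$ by subject reduction. We conclude by Lemma~\ref{l:typing}(4).
\end{proof}

\subsection{Typing a Tower Generator}\label{s:generator}

We use the following abbreviations, where $z$ is fresh:
\[
\begin{array}{rcl}
\pair{V}{V'}&:=&\lambda z.\vg\,(z\,V)\,(z\,V')\\
\lambda\pair{x}{y}.P&:=&\lambda z.z\,(\lambda x.z\,(\lambda y.P))\\
\Let{y}{f\,V}P&:=&f\,\pair{V}{\lambda y.P}.
\end{array}
\]
A pair offers both components on each use, in different branches of $\vg$. This is enough, because a typing follows only one branch. Define
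\[
\begin{array}{rcl}
\one&:=&\lambda z.\vg\,\ve\,\ve\\
\suc&:=&\lambda\pair{x}{\kappa}.\,\kappa\,(\lambda z.\vg\,(x\,z)\,\ve)\\
D_f&:=&\lambda\pair{x}{\kappa}.\,\Let{y}{f\,x}\Let{y'}{f\,y}\kappa\,y'\\
\two&:=&\lambda\pair{f}{\kappa}.\,\kappa\,D_f\\
\Loop&:=&\lambda\pair{l}{w}.\,\vg\,\bigl(\Let{w'}{w\,\two}l\,\pair{l}{w'}\bigr)\\
&&\phantom{\lambda\pair{l}{w}.\,\vg\,}\bigl(\Let{f}{w\,\suc}\Let{y}{f\,\one}y\,y\bigr)\\
\Start&:=&x\,\pair{x}{\two}.
\end{array}
\]
All these terms are unary and normal. They are even, since $\va$ does not occur in them. The value $\two$ is the Church numeral $2$ in continuation-passing style. The first branch of $\Loop$ replaces a numeral $m$ by $2^m$ and repeats. The second branch prints the current numeral.

\begin{prop}\label{p:generator}
Let $h\ge1$ and $N:=\tow(h)+1$. There is an intersection $A$ of rank at most $4h+8$ such that $\vdash\Loop:A$ and $x:A\vdash\Start:N$.
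\end{prop}

\begin{proof}
Throughout, $j$ ranges over $\{0,\ldots,N\}$ and $m,n,p$ range over $\{1,\ldots,N\}$.

\smallskip\noindent\emph{Pairs and functions.} For intersections $A$ and $B$, put
\[
\begin{array}{rcl}
A\otimes B&:=&\bigcup_j\bigl\{\,\{A\to j\}\to j,\ \ \{B\to j\}\to j\,\bigr\},\\[1mm]
\Fun(A,B)&:=&\bigcup_j\bigl\{\,(A\otimes\{B\to j\})\to j\,\bigr\}.
\end{array}
\]
Their ranks exceed $\max(\rk(A),\rk(B))$ by at most $2$ and $4$ respectively. The following rules are derivable under any assignment.
\begin{itemize}
\item[(R1)] If $V:A$ and $V':B$, then $\pair{V}{V'}:A\otimes B$.
\item[(R2)] If $x:A,\,y:B\vdash P:j$, then $\lambda\pair{x}{y}.P:(A\otimes B)\to j$.
\item[(R3)] If $f:\Fun(A,B)$, $V:A$ and $y:B\vdash P:j$, then $(\Let{y}{f\,V}P):j$.
\item[(R4)] If $x:A,\,\kappa:\{B\to j\}\vdash P:j$ for all $j$, then $\lambda\pair{x}{\kappa}.P:\Fun(A,B)$.
\end{itemize}
For (R1), use the first branch of $\vg$ when $z:\{A\to j\}$ and the second when $z:\{B\to j\}$. For (R2), give the outer $z$ the type $\{A\to j\}\to j$ and the inner $z$ the type $\{B\to j\}\to j$. Rule (R3) follows from (R1), and (R4) follows from (R2).

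\smallskip\noindent\emph{Numerals.} Let $n*_0m:=n+m$, $n*_1m:=nm$, and $n*_im:=n^m$ for $i\ge2$. For all positive integers we have $n\le n*_im$ and
\begin{equation}\label{e:twice}
(p*_{i-1}n)*_{i-1}n=p*_{i-1}(n*_i2)\qquad(i\ge1).
\end{equation}
Define intersections
\[
C_0(m):=\{\emptyset\to m\},\qquad
C_{i+1}(m):=\bigcup_{n\,:\,n*_im\le N}\Fun\bigl(C_i(n),C_i(n*_im)\bigr).
\]
Then $\rk(C_i(m))\le4i+1$. Clearly $\one:C_0(1)$. From $x:C_0(n)$ we derive $\lambda z.\vg\,(x\,z)\,\ve:\emptyset\to n+1$, so (R4) gives $\suc:C_1(1)$.

We claim that $\two:C_{i+1}(2)$ for every $i\ge1$. By (R4), it suffices to derive
\[
f:C_i(n)\vdash D_f:C_i(n*_i2)\qquad\text{whenever }n*_i2\le N.
\]
Take $p$ with $p'':=p*_{i-1}(n*_i2)\le N$, and let $p':=p*_{i-1}n$. By~\eqref{e:twice} we have $p'*_{i-1}n=p''$, so $p'\le N$. Thus $C_i(n)$ includes both
\[
\Fun(C_{i-1}(p),C_{i-1}(p'))\qquad\text{and}\qquad\Fun(C_{i-1}(p'),C_{i-1}(p'')).
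\]
Two uses of (R3) and one of (R4) give $D_f:\Fun(C_{i-1}(p),C_{i-1}(p''))$. This proves the claim.

\smallskip\noindent\emph{The loop.} For $0\le i<h$, put
\[
B_i:=C_{i+2}(\tow(h-i)),\qquad
A_0:=\emptyset,\qquad
A_{i+1}:=A_i\cup\{(A_i\otimes B_i)\to N\}.
\]
We show that $\Loop:A_h$. By (R2), it suffices to derive $N$ for one of its two branches from $l:A_i$ and $w:B_i$, for each $i<h$.
\begin{itemize}
\item For $i=0$ we use the second branch. Since $B_0$ includes $\Fun(C_1(1),C_1(\tow(h)))$, rule (R3) lets us assume $f:C_1(\tow(h))$. This includes $\Fun(C_0(1),C_0(N))$, so we may assume $y:C_0(N)$. Then $y\,y:N$.
\item For $i>0$ we use the first branch. Since $B_i$ includes $\Fun(C_{i+1}(2),B_{i-1})$, we may assume $w':B_{i-1}$. We also have $l:A_{i-1}$ and $l:(A_{i-1}\otimes B_{i-1})\to N$. Then (R1) gives $l\,\pair{l}{w'}:N$.
\end{itemize}
Since $B_{h-1}=C_{h+1}(2)$, we have $\two:B_{h-1}$, hence $x:A_h\vdash x\,\pair{x}{\two}:N$.

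Finally, $\rk(B_i)\le4i+9$ and $\rk(A_{i+1})\le\max(\rk(A_i),\rk(B_i))+3$. By induction, $\rk(A_i)\le4i+8$. We take $A:=A_h$.
\end{proof}

\section{The Cost of the Church--Rosser Theorem}\label{s:cost}

This section combines the two constructions into tight bounds (Section~\ref{s:bounds}), and then draws their logical consequence (Section~\ref{s:logic}).

\subsection{Tight Quantitative Bounds}\label{s:bounds}

For $k\ge1$, put
\[
r:=4k+8,\qquad G_k:=X_r^\emptyset(\Loop),\qquad E_k:=\va\,X^{x\mapsto r}(\Start).
\]
By Lemma~\ref{l:absorb}(2,3), $G_k$ and $E_k$ are even and long. Let $s_k$ be the source of the peak of $(E_k,G_k,r)$, and let $t_k,u_k$ be its end points.

\begin{lem}\label{l:heights}
For every $1\le h\le k$, every common $\beta$-reduct of $t_k$ and $u_k$ has size greater than $\tow(h)$.
\end{lem}

\begin{proof}
Take $A$ and $N$ from Proposition~\ref{p:generator}, so that $\rk(A)\le r$. Wrapping and substitution give
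\[
\vdash W_r(\Loop):A\qquad\text{and}\qquad x:A\vdash\Start\,\theta_{x\mapsto r}:N.
\]
By Lemma~\ref{l:absorb}(1) and subject reduction, $\vdash G_k:A$ and $x:A\vdash E_k:N$. We conclude by Lemma~\ref{l:large}.
\end{proof}

We can now state the main result.

\begin{thm}\label{t:main}
There is a constant $d$ such that, for every $k\ge1$:
\begin{enumerate}
\item $s_k,t_k,u_k$ are simply typed $\lambda$-terms of size at most $dk$;
\item $s_k\to^{\le dk}t_k$ and $s_k\to^{\le dk}u_k$;
\item $t_k$ and $u_k$ have exactly one common reduct, and its size exceeds $\tow(k)$.
\end{enumerate}
Item (3) holds for $\beta$-, $\beta\eta$- and $\lambda\mu$-reduction alike.
\end{thm}

\begin{proof}
By Lemma~\ref{l:absorb}(3), $G_k$ has type $T_r$, and $E_k$ has type $\iota$ when $x$ has type $T_r$. So $s_k$ and its reducts have type $\iota$.

The terms $\Loop$ and $\Start$ do not depend on $k$. By Lemma~\ref{l:absorb}(4), $G_k$ and $E_k$ therefore have size $O(k)$. They are long, so $X_r^\emptyset(G_k)$ and $X^{x\mapsto r}(E_k)$ also have size $O(k)$. The variable $x$ occurs twice in $\Start$, hence at most twice in $X^{x\mapsto r}(E_k)$. Together with $|W_r(y)|=5r+2$ and Proposition~\ref{p:peak}, this proves (1) and (2).

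A common $\beta$-reduct exists by confluence, and it is large by Lemma~\ref{l:heights}. Every common $\beta\eta$-reduct is a tree, hence is the unique $\beta\eta$-normal form of $s_k$. No $\mu$-step applies to a $\lambda$-term. This proves (3).
\end{proof}

Consider all conversions of at most $n$ steps between objects of size at most $n$. Let $\mathrm{Size}(n)$ be the least number such that the end points always have a common reduct of at most that size. Let $\mathrm{Len}(n)$ be the least number such that they can always be joined with at most that many steps on each side.

\begin{thm}\label{t:tight}
In both the $\lambda$-calculus and the $\lambda\mu$-calculus, there is $\varepsilon>0$ such that, for all sufficiently large $n$,
\[
\tow(\lfloor\varepsilon n\rfloor)\ \le\ \mathrm{Size}(n),\ \mathrm{Len}(n)\ \le\ \tow(2n).
\]
In particular, neither function has an elementary upper bound.
\end{thm}

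\begin{proof}
The upper bounds follow from Proposition~\ref{p:upper}, since $2_n(n)\le\tow(2n)$. For the lower bounds, take $k:=\lfloor n/2d\rfloor$. Theorem~\ref{t:main} gives $\mathrm{Size}(n)>\tow(k)$. A $\beta$-step at most squares the size of a term. So if $t_k$ reaches the common reduct in $p$ steps, then $(dk)^{2^p}>\tow(k)$. For large $k$ this implies $p\ge\tow(k-3)$.
\end{proof}

The lower bound depends neither on the growth of the source nor on erasure. Recall that in a $\lambda I$-term every abstraction uses its variable.

\begin{cor}\leavevmode
\begin{enumerate}
\item There is a single $\lambda$-term $Z$ that has, for every $k$, a peak of length $O(k)$ whose end points have no common reduct of size at most $\tow(k)$.
\item For every $k$, some $\lambda I$-term of size $O(k)$ has such a peak.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $\omega_i:=\lambda p.W_i(p)$ and $H:=\lambda w\,p\,z.\va\,(p\,(w\,z))$. Then $H\omega_i$ reduces to $\omega_{i+1}$ in two steps. Let
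\[
\begin{array}{c}
R(w):=\bigl(\lambda y.(\lambda x.\Start)(w\,y)\bigr)\,\Loop,\\[1mm]
Q:=\lambda q\,w.\vg\;R(w)\;(q\,q\,(Hw)),\qquad Z:=Q\,Q\,\omega_0.
\end{array}
\]
The term $Q\,Q\,\omega_i$ reduces in four steps to $\vg\;R(\omega_i)\;(Q\,Q\,\omega_{i+1})$. Thus, for $r=4k+8$, the term $Z$ reduces in $O(k)$ steps to a term containing $R(\omega_r)$ below applications of $\vg$ only. One more step turns $R(\omega_r)$ into the source of the peak of $(\Start,\Loop,r)$. This peak has length $O(k)$ by Lemma~\ref{l:absorb}(4).

Perform its two reductions in place. The surrounding applications of $\vg$ persist under reduction, so a common reduct contains a common reduct of the two end points. We conclude by Proposition~\ref{p:generator} and Lemma~\ref{l:large}.

(2) Extend programs by the form $\mathsf m\,V\,P$, where $\mathsf m$ is a fourth reserved variable, in the manner of Klop's memory operator~\cite{Klo80}. Replacing every $\lambda x.P$ in $s_k$ by $\lambda x.\mathsf m\,x\,P$ gives a $\lambda I$-term of size $O(k)$. The erasure that recursively maps $\mathsf m\,V\,P$ to $P$ commutes with substitution. Hence each step of an erased term lifts to one step, and each step projects to at most one step. Lift the peak of Theorem~\ref{t:main}. A common reduct of the lifted end points erases to the common reduct of $t_k$ and $u_k$.
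\end{proof}

\subsection{Logical Strength}\label{s:logic}

Elementary function arithmetic, $\EFA$ or $I\Delta_0+\exp$, proves induction for elementary predicates. Its provably total recursive functions are exactly the elementary ones (see~\cite{HP93}). The graph of $\tow$ is elementary, but $\EFA$ does not prove that $\tow$ is total. We code terms in any usual way, for instance with de Bruijn indices, and reductions as sequences of terms.

\begin{thm}\label{t:efa}
The following statements are equivalent over $\EFA$, and none is provable in $\EFA$.
\begin{enumerate}
\item The function $\tow$ is total.
\item Any two convertible $\lambda\mu$-objects have a common reduct.
\item Any two $\beta$-convertible $\lambda$-terms have a common reduct.
\item Any two $\beta$-reducts of a simply typed $\lambda$-term have a common reduct.
\end{enumerate}
\end{thm}

\begin{proof}
We reason in $\EFA$. The implications from (2) to (3) and from (3) to (4) are immediate.

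Assume (1). Lemma~\ref{l:par} and the diamond property involve only elementary constructions. Given a conversion of length $n$ whose objects have size at most $m$, the number $2_n(m)\le\tow(n+m)$ exists. It bounds the size of all objects in the proof of Proposition~\ref{p:upper}. With this number as a parameter, the induction in that proof is bounded. This gives (2).

Assume (4), and let $k\ge1$. The peak of Theorem~\ref{t:main} is an elementary function of $k$, since its source and its length are linear and each step at most squares the size. By (4), there are reductions from $t_k$ and $u_k$ to a term $v$. Evenness and oddness are elementary predicates, so induction along these reductions shows that $v$ is a tree.

Let $h\le k$ be greatest such that $\tow(h)\le|v|$, and suppose that $h<k$. Then $N:=\tow(h+1)+1$ exists. The types used in Proposition~\ref{p:generator} for height $h+1$ have size $N^{O(h+1)}$. So the finite set $\Sigma$ of these types and all their subexpressions exists too.

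Consider typability using only types from $\Sigma$ and numbers at most $N$. This predicate is elementary in the term, $\Sigma$ and $N$: one tabulates the judgments about subterms, under all assignments of subsets of $\Sigma$ to their variables. The proofs of Lemmas~\ref{l:typing}, \ref{l:large} and~\ref{l:heights} preserve this restricted typability, once $A\to N$ is included in $\Sigma$. All their inductions, including subject reduction along the given reductions, are therefore available in $\EFA$. They give $|v|>\tow(h+1)$, which contradicts the choice of $h$. Hence $h=k$, and $\tow(k)$ exists. This gives (1).
\end{proof}

\section{Conversions to Normal Forms}\label{s:nf}

This section shows that a conversion is much cheaper to orient when it ends in a (head) normal form. We recall the non-idempotent system of Kesner and Vial (Section~\ref{s:H}), bound the growth of derivations under expansion (Section~\ref{s:backward}), and discuss the sharpness of the result (Section~\ref{s:discussion}).

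\subsection{System $\mathcal H_{\lambda\mu}$}\label{s:H}

Types are base types $b$ and arrows $\mathcal I\Rightarrow\mathcal U$. A union $\mathcal U=\langle\sigma_k\rangle_{k\in K}$ is a finite multiset of types, and an intersection $\mathcal I=[\mathcal U_k]_{k\in K}$ is a finite multiset of unions. Blind types are given by $\xi::=b\mid[\,]\Rightarrow\langle\xi\rangle$. We let $\mathcal U^*$ be $\mathcal U$ if it is non-empty, and an arbitrary $\langle\xi\rangle$ otherwise. The arity is additive on unions, with $\ari(b)=0$ and $\ari(\mathcal I\Rightarrow\mathcal U)=\ari(\mathcal U)+1$.

Assignments $\Gamma$ map variables to intersections, and assignments $\Delta$ map names to unions. They are added pointwise. A derivation of $\Gamma\Vdash u:\mathcal I\mid\Delta$ consists of one derivation for $u$ for each member of $\mathcal I$, with assignments summing to $\Gamma$ and $\Delta$. The rules are
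\[
\frac{\mathcal U\neq\langle\,\rangle}{x:[\mathcal U]\vdash x:\mathcal U\mid\emptyset}\,(\mathrm{ax})
\qquad
\frac{\Gamma\vdash t:\mathcal U\mid\Delta}{\Gamma\setminus x\vdash\lambda x.t:\langle\Gamma(x)\Rightarrow\mathcal U\rangle\mid\Delta}\,(\lambda)
\]
\[
\frac{\Gamma\vdash t:\mathcal U\mid\Delta}{\Gamma\vdash[\alpha]t:\#\mid\Delta+(\alpha:\mathcal U)}\,(\mathrm{name})
\qquad
\frac{\Gamma\vdash c:\#\mid\Delta}{\Gamma\vdash\mu\alpha.c:\Delta(\alpha)^*\mid\Delta\setminus\alpha}\,(\mu)
\]
\[
\frac{\Gamma\vdash t:\langle\mathcal I_k\Rightarrow\mathcal U_k\rangle_{k\in K}\mid\Delta
\qquad\Gamma'\Vdash u:\sum_k\mathcal I_k\mid\Delta'}
{\Gamma+\Gamma'\vdash t\,u:\sum_k\mathcal U_k\mid\Delta+\Delta'}\,(\mathrm{app}).
\]
The size $\sz(\Phi)$ of a derivation is the sum of the weights of its rules. Rule (name) weighs $\ari(\mathcal U)$, rule (app) weighs $|K|$, and the others weigh $1$. Every derivation of a $\vdash$-judgment contains an axiom, and the union assigned to a term is never empty.

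We use the following published facts.
\begin{itemize}
\item[(F1)] If $\Phi$ types $o$ and $o\to o'$, then $o'$ has a derivation with the same type and assignments, of size at most $\sz(\Phi)$~\cite{KV20}.
\item[(F2)] If $\Phi$ types $o$, then the head strategy terminates on $o$ within $\sz(\Phi)$ steps~\cite{KV20}.
\item[(F3)] Restricted to $\lambda$-terms and singleton unions, this is the system of Gardner and de Carvalho, and (F1) holds within it. Call a judgment \emph{unforgetful} if $[\,]$ occurs neither positively in its type nor negatively in a type assigned to a variable. A $\beta$-normal term $v$ has an unforgetful derivation of size $|v|$, which types each subterm once. If $t$ has an unforgetful derivation $\Phi$, then leftmost reduction normalizes $t$ within $\sz(\Phi)$ steps~\cite{dC18,BKV17}.
\end{itemize}

\subsection{Backward Properties}\label{s:backward}

\begin{lem}[{\bf Weighted Subject Expansion}]\label{l:expansion}
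If $o\to o'$ and $\Phi'$ types $o'$, then $o$ has a derivation $\Phi$ with the same type and assignments, such that $\sz(\Phi)\le4\,\sz(\Phi')$. This also holds within the restricted system of {\rm(F3)}.
\end{lem}

\begin{proof}
The subderivations of $\Phi'$ that type the contractum are pairwise disjoint, and the weights of the other rules depend only on types. So it suffices to treat a step at the root.
\begin{itemize}
\item Let $o=(\lambda x.t)u$. Remove from $\Phi'$ the $p$ subderivations that type substituted copies of $u$, and put axioms for $x$ in their places. No free variable or name of $u$ is bound above these places, so we obtain a derivation for $t$. Apply $(\lambda)$, and then (app) with the removed subderivations. The result has size $\sz(\Phi')+p+2$. Since $p\le\sz(\Phi')$ and $1\le\sz(\Phi')$, this is at most $4\,\sz(\Phi')$. The construction preserves singleton unions.

\item Let $o=(\mu\alpha.c)u$. In $\Phi'$, each typed command named $\alpha$ has the form $[\alpha](t'u)$. Its derivation ends with (app) followed by (name), where $t':\langle\mathcal I_k\Rightarrow\mathcal U_k\rangle_{k\in K_i}$. Remove this (app) and its premise for $u$, and apply (name) directly to $t'$. The new rule weighs as much as the two old ones, because
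\[
\ari(\langle\mathcal I_k\Rightarrow\mathcal U_k\rangle_{k\in K_i})
=|K_i|+\ari\bigl(\textstyle\sum_{k\in K_i}\mathcal U_k\bigr).
\]
This gives a derivation for $c$. Let $K$ be the disjoint union of the $K_i$.

If $K\neq\emptyset$, apply $(\mu)$, and then (app) with the removed premises. The size is $\sz(\Phi')+|K|\le2\,\sz(\Phi')$. If $K=\emptyset$, then $o'$ has type $\langle\xi\rangle$ with $\xi$ blind. Give $\mu\alpha.c$ the type $\langle[\,]\Rightarrow\langle\xi\rangle\rangle$ and apply (app). The size is $\sz(\Phi')+1$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{t:nf}\leavevmode
\begin{enumerate}
\item If $o\leftrightarrow^{\le n}v$ in the $\lambda\mu$-calculus and $v$ is a head normal form, then the head strategy terminates on $o$ within $4^n|v|^2$ steps.
\item If $t\leftrightarrow^{\le n}v$ in the $\lambda$-calculus and $v$ is $\beta$-normal, then leftmost reduction takes $t$ to $v$ within $4^n|v|$ steps.
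\end{enumerate}
\end{thm}

\begin{proof}
(1) Give the head variable of $v$ a blind type, so that its application to its arguments has type $\langle b\rangle$. Then type the prefix, choosing $\langle b\rangle$ whenever $(\mu)$ leaves a choice. The total arity of the type and the name assignment starts at $0$ and grows only at a $\lambda$, by $1$. So the derivation has at most $|v|$ rules, each of weight at most $|v|$. Transport it along the conversion by (F1) and Lemma~\ref{l:expansion}, and apply (F2).

(2) Transport the derivation given by (F3) in the same way. Its type and assignment do not change, so it remains unforgetful. The normal form reached is $v$, by confluence.
\end{proof}

\subsection{Discussion}\label{s:discussion}

The exponential in Theorem~\ref{t:nf} is necessary. Let $q_0:=\lambda x.x$ and $q_{n+1}:=(\lambda x.x\,x)\,q_n$. Innermost reduction takes $q_n$ to $q_0$ in $2n$ steps, whereas leftmost reduction takes $2^{n+1}-2$. Changing the evaluator is unlikely to make the cost polynomial.

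\begin{prop}\label{p:pspace}
Unless $\mathrm P=\mathrm{PSPACE}$, no algorithm computes the normal form $v$ of a normalizing $\lambda$-term $t$ in time polynomial in $|t|$, $|v|$ and the length of a shortest conversion between them.
\end{prop}

\begin{proof}
Let $\mathtt T:=\lambda xy.x$, $\mathtt F:=\lambda xy.y$, $\mathtt{and}:=\lambda pq.p\,q\,\mathtt F$ and $\mathtt{not}:=\lambda p.p\,\mathtt F\,\mathtt T$. Translate a closed Boolean formula $\varphi$ over $\wedge,\neg,\forall$ compositionally, with
\[
t_{\forall x.\psi}:=\bigl(\lambda p.\mathtt{and}\,(p\,\mathtt T)\,(p\,\mathtt F)\bigr)(\lambda x.t_\psi).
\]
Working from the inside out, three steps per quantifier turn $t_\varphi$ into an expression of depth at most $|\varphi|$ over $\mathtt T,\mathtt F,\mathtt{and},\mathtt{not}$.

There are six expressions $q$ of depth one, and each reduces to a truth value $q'$ in at most four steps. All occurrences of $q$ can be evaluated together in at most six conversion steps:
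\[
M\{z/q\}\leftarrow(\lambda z.M)\,q\to^{\le4}(\lambda z.M)\,q'\to M\{z/q'\}.
\]
Doing this for all six expressions lowers the depth. So $t_\varphi$ converts to the truth value of $\varphi$ in at most $39|\varphi|$ steps. The algorithm would therefore decide quantified Boolean formulas in polynomial time.
\end{proof}

\section{Conclusion}

This paper determines the cost of replacing conversions by reductions:
\begin{itemize}
\item In the $\lambda$- and $\lambda\mu$-calculi, the worst case is a tower whose height is linear in the length of the conversion. It is already attained by peaks of simply typed terms.
\item Over $\EFA$, the Church--Rosser theorem is equivalent to the totality of superexponentiation. The growth in its known proofs therefore cannot be avoided by another proof.
\item When the conversion ends in a (head) normal form, non-idempotent types bring the cost down to a single exponential.
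\end{itemize}

Several questions remain open:
\begin{itemize}
\item We have not determined the best constant in the height of the tower.
\item Finding a Boolean normal form that is known to lie within polynomially many conversion steps is PSPACE-hard by the proof of Proposition~\ref{p:pspace}. It takes at most exponential time, by Theorem~\ref{t:nf} and the polynomial simulation of leftmost reduction~\cite{AD16}. Its exact complexity is not settled here.
\item It would be interesting to know the cost of confluence for small-step calculi, such as the calculus $\lambda\mu_{\mathtt s}$ of~\cite{KV20}, where one step substitutes for only one occurrence.
\end{itemize}

\end{document}
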